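\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{{\mathbb T}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Weyl Multipliers for Riemann Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the scale of smoothness at which the Riemann sums
$R_nf(x)=\frac1n\sum_{j=0}^{n-1}f(x+\frac jn)$ of a periodic function begin to converge almost everywhere. By an argument going back to Marcinkiewicz and Salem (1940), they converge if $\sum|\widehat f(k)|^2A^{\log|k|/\log\log|k|}$ is finite for some $A>2$. We show that they can diverge almost everywhere when $A=4/3$, so that the classical condition is sharp apart from the value of $A$. For $A<e^{1/8}$ the counterexample can be the indicator function of an open set, which strengthens a theorem of Rudin. We obtain exact thresholds in two related problems. Along the primes the optimal weight is $\log k/\log\log k$. If the nodes are moved to $x+(j+\theta)/n$, then for almost every $\theta$ the weight above guarantees convergence precisely when $A>2$.
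\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The {\em Riemann sums} of a function $f$ on $\TT=\RR/\ZZ$ are the averages
\[
R_nf(x)=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac jn\Big),\qquad n\ge1 .
\]
If $f$ is Riemann integrable they tend to $\int f$ at every $x$. If $f$ is only Lebesgue integrable, one can at best hope for convergence at almost every $x$. We work with $f\in L^2(\TT)$, and write $e(x)=e^{2\pi ix}$ and $\widehat f(k)=\int_0^1 f(x)e(-kx)\,dx$.

The convergence problem is tied to arithmetic by two elementary facts.
\begin{enumerate}
\item[(1)] The operator $R_n$ keeps the frequencies that are divisible by $n$ and removes the others:
\begin{equation}\label{fourier}
R_nf(x)\sim\sum_{n\mid k}\widehat f(k)e(kx).
\end{equation}
In particular $R_nf\to\int f$ in $L^2(\TT)$.
\item[(2)] If $d(k)$ denotes the number of positive divisors of $k$, then \eqref{fourier} gives
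\begin{equation}\label{divisor}
\sum_{n\ge1}\big\|R_nf-\widehat f(0)\big\|_2^2=\sum_{k\ne0}d(k)\,|\widehat f(k)|^2 .
\end{equation}
So $R_nf\to\int f$ almost everywhere whenever the right side is finite.
\end{enumerate}
Since $d(k)\ll_\ep|k|^\ep$, any positive amount of Sobolev smoothness forces almost everywhere convergence. This is a theorem of Marcinkiewicz and Salem \cite{MS40}. Some hypothesis is needed, since Rudin \cite{Ru64} found a bounded function whose Riemann sums diverge.

Our subject is the gap between these two results: how much smoothness is really required? The argument in (2) bounds a supremum over $n$ by a sum over $n$, and the divisor function is only of size $\log k$ on average. One might therefore expect a logarithmic amount of smoothness to be enough. We will show that it is not, and that the correct scale is the {\em maximal} order of the divisor function.

\subsection{Weyl multipliers and function spaces}\label{sec11}

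By a {\em weight} we mean a nondecreasing function $w:[0,\infty)\to[1,\infty)$. It defines a Hilbert space $H_w\subset L^2(\TT)$ with norm given by
\[
\|f\|_w^2=\sum_{k\in\ZZ}w(|k|)\,|\widehat f(k)|^2 .
\]

\begin{defi}
Let $E\subset\NN$ be infinite. A weight $w$ is a {\em Weyl multiplier along $E$} if for every $f\in H_w$ we have $R_nf\to\int f$ almost everywhere as $n\to\infty$ in $E$. When $E=\NN$ we simply call $w$ a {\em Weyl multiplier}.
\end{defi}

The relevant scale is described by the nondecreasing function
\[
\ell(u)=\frac{\log u}{\log\log u}\quad(u\ge16),\qquad \ell(u)=\ell(16)\quad(0\le u\le16),
\]
and by the weights
\[
w_A(u)=A^{\ell(u)},\qquad A>1 .
\]
Each $w_A$ grows faster than every power of $\log u$ and more slowly than every positive power of $u$. Wigert's theorem (see \cite[Chap.~I.5]{Te15}) states that
\begin{equation}\label{wigert}
\max_{1\le k\le K}d(k)=2^{(1+o(1))\ell(K)} .
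\end{equation}
Together with \eqref{divisor} it shows that $w_A$ is a Weyl multiplier for every $A>2$.

\subsection{Motivation and results}\label{sec12}

For the closely related Khinchin averages $\frac1N\sum_{n\le N}f(nx)$ the corresponding problem has been solved. Koksma proved that the weight $\log\log k$ suffices, and Berkes and Weber \cite{BW14} proved that it is optimal. That weight is the maximal order of $\sum_{n\mid k}1/n$, which plays for those averages the role that $d(k)$ plays in \eqref{divisor}. It is natural to ask for an analogue for Riemann sums. Our results, stated in full in Section \ref{sec2}, are of three kinds.
\begin{enumerate}
\item[(1)] The weight $w_{4/3}$ is not a Weyl multiplier. Consequently some power of a weight $w$ is a Weyl multiplier if and only if $\log w(K)\gg\ell(K)$ for large $K$.
\item[(2)] Boundedness does not change the scale. For $A<e^{1/8}$ the space $H_{w_A}$ contains the indicator function of an open set with divergent Riemann sums.
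\item[(3)] The divisor bound gives the exact threshold along the primes and along products of a fixed number of distinct primes. It also gives the exact critical value of $A$ for almost every shift of the nodes.
\end{enumerate}
We do not determine the critical value of $A$ for the ordinary Riemann sums along all of $\NN$. We prove only that it lies in the interval $[4/3,2]$.

The mechanism behind (1) is as follows. On the cyclic group whose order $Q$ is the product of the first $r$ primes, the operator $R_n$ with $n\mid Q$ averages out those Chinese remainder coordinates that belong to primes dividing $n$. Choosing $n$ as a function of $x$ amounts to making $r$ independent decisions, and each of them can gain a factor close to $4/3$ in mean square. The resulting example can be carried by frequencies smaller than $Q$, and $r\sim\ell(Q)$.

\subsection{Related work}\label{sec13}

In 1934 Jessen \cite{Je34} proved almost everywhere convergence along divisibility chains for all integrable $f$. Integrable counterexamples for the full sequence were given in 1937 by Marcinkiewicz and Zygmund \cite{MZ37} and by Ursell \cite{Ur37}. A note of Izumi and Kawata \cite{IK37} from the same year asserts convergence under a condition that holds whenever $\sum|\widehat f(k)|^2\log|k|<\infty$. By Theorem \ref{thmain} that assertion cannot be correct as stated. The divisor argument, including its form for the sequence of primes, goes back to Marcinkiewicz and Salem \cite{MS40}. All convergence statements in this paper are instances of that argument, and our contribution consists of the lower bounds. We know of no earlier counterexample with more than logarithmic smoothness in $L^2$. Ruch and Weber \cite{RW06} survey the subject.

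Rudin \cite{Ru64} obtained divergence from arbitrarily large finite sets of integers, none of which divides the least common multiple of the others. The case $j=1$ of our Lemma \ref{lehamming} is a quantitative version of his construction for coprime integers, written in terms of the Hamming code \cite{Ha50}. The view of Riemann sums as a martingale with several parameters underlies the work of Dubins and Pitman \cite{DP79} and of Bugeaud and Weber \cite{BuW98}. Karagulyan \cite{Ka09} made precise the equivalence between maximal Riemann sums and maximal functions over rectangles in $\RR^r$. We use this product structure with $r$ tending to infinity, while keeping track of the size of the frequencies. Covering by random translates is a standard device in divergence constructions; see Stein \cite{St61}.

\section{Main Results}\label{sec2}

\subsection{The full sequence of Riemann sums}\label{sec21}

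In Section \ref{sec51} we prove the following theorem, which is our principal result. Its first part is the classical one.

\begin{theorem}[Weyl multipliers for Riemann sums]\label{thmain}
\leavevmode
\begin{itemize}
\item[(1)] If $A>2$, then $w_A$ is a Weyl multiplier.
\item[(2)] Let $w$ be a weight with $\liminf_{K\to\infty}w(K)/w_{4/3}(K)<\infty$. Then there is a nonnegative $f\in H_w$ such that
\[
\limsup_{n\to\infty}R_nf(x)=+\infty\qquad\text{for almost every }x .
\]
\end{itemize}
In particular, some positive power of a weight $w$ is a Weyl multiplier if and only if
\[
\liminf_{K\to\infty}\frac{\log w(K)}{\ell(K)}>0 .
\]
\end{theorem}

The result can also be expressed through the modulus of continuity
\[
\omega(f,t)=\sup_{|s|\le t}\|f(\cdot+s)-f\|_2,\qquad 0<t\le1 .
\]

\begin{coro}[Modulus of continuity]\label{comod}
Consider the condition
\begin{equation}\label{modcond}
\omega(f,t)^2=O\big(t^{\,c/\log\log(1/t)}\big)\qquad(t\to0).
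\end{equation}
If $c>\log2$, every $f\in L^2(\TT)$ satisfying \eqref{modcond} has $R_nf\to\int f$ almost everywhere. If $c=\log\frac43$, some $f\in L^2(\TT)$ satisfying \eqref{modcond} has $\limsup_nR_nf=+\infty$ almost everywhere.
\end{coro}

\subsection{Bounded functions}\label{sec22}

The function in Theorem \ref{thmain}(2) is necessarily unbounded. In Section \ref{sec52} we show that Rudin's phenomenon occurs on the same scale of smoothness.

\begin{theorem}[Divergence for open sets]\label{thset}
Let $1<A<e^{1/8}$ and $0<\ep<1$. There is an open set $G\subset\TT$ of measure $|G|<\ep$ such that $\one_G\in H_{w_A}$ and
\[
\limsup_{n\to\infty}R_n\one_G(x)=1\qquad\text{for every }x\in\TT .
\]
\end{theorem}

Since $R_n\one_G\to|G|$ in $L^2(\TT)$, these Riemann sums diverge almost everywhere.

\subsection{Primes and products of primes}\label{sec23}

For some natural subsequences we can describe all Weyl multipliers. The next theorem is proved in Section \ref{sec61}.

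\begin{theorem}[Coprime sequences]\label{thcoprime}
Let $2\le q_1<q_2<\cdots$ be pairwise coprime integers, and let $\rho(K)$ be the largest $r\ge0$ with $q_1\cdots q_r\le K$. Fix $j\ge1$, and let $E$ be the set of products of $j$ distinct terms $q_i$. A weight $w$ is a Weyl multiplier along $E$ if and only if
\[
\liminf_{K\to\infty}\frac{w(K)}{\rho(K)^j}>0 .
\]
In particular, $w$ is a Weyl multiplier along the primes if and only if $w(K)\gg\log K/\log\log K$ for large $K$.
\end{theorem}

\subsection{Trigonometric polynomials}\label{sec24}

The finite form of the problem concerns the quantity
\[
\Lambda(K,N)=\sup_P\frac{\big\|\sup_{n\le N}|R_nP|\big\|_2^2}{\|P\|_2^2},\qquad 1\le N\le\infty,
\]
in which $P$ runs over the nonzero trigonometric polynomials of degree at most $K$. We estimate it in Section \ref{sec62}.

\begin{theorem}[Size of the maximal Riemann sum]\label{thpoly}
Let $K\to\infty$.
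\begin{itemize}
\item[(1)] For all large $K$,
\[
(4/3)^{\ell(K)}\le\Lambda(K,\infty)\le2^{(1+o(1))\ell(K)} .
\]
\item[(2)] If $\log N/\log\log K\to\infty$ and $\log N/\log K\to0$, then
\[
\log\Lambda(K,N)\sim\frac{\log N}{\log\log K}\,\log\Big(\frac{\log K}{\log N}\Big).
\]
\end{itemize}
\end{theorem}

\subsection{Shifted nodes}\label{sec25}

For $0\le\theta\le1$, sampling each subinterval at the relative position $\theta$ gives the sums
\[
R_n^\theta f(x)=\frac1n\sum_{j=0}^{n-1}f\Big(x+\frac{j+\theta}n\Big)=R_nf\Big(x+\frac\theta n\Big).
\]
For a typical $\theta$ we find the critical constant, in Section \ref{sec63}.

\begin{theorem}[Shifted Riemann sums]\label{thshift}
For almost every $\theta\in[0,1]$ and every $A>1$ the following are equivalent.
\begin{itemize}
\item[(i)] Every $f\in H_{w_A}$ has $R_n^\theta f\to\int f$ almost everywhere.
\item[(ii)] $A>2$.
\end{itemize}
\end{theorem}

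\medskip
\paragraph{\bf Notation.} The primes are $p_1<p_2<\cdots$, and $Q_r=p_1\cdots p_r$. We write $r(K)$ for the largest $r$ with $Q_r\le K$. The distance on $\TT$ is denoted by $\dist$. The subgroup $C_Q=\frac1Q\ZZ/\ZZ$ of $\TT$ carries the uniform probability measure $\mu$, and norms of functions on $C_Q$ are taken with respect to $\mu$.

\section{Divisor Bounds and Weights}\label{sec3}

This section contains the upper bounds, together with the facts about $\ell$ and $w_A$ that are needed later.

\subsection{The divisor bound}\label{sec31}

\begin{lemma}\label{lediv}
Let $E\subset\NN$, and let $d_E(k)$ be the number of divisors of $k$ that lie in $E$.
\begin{itemize}
\item[(i)] If $E$ is infinite and $d_E(k)\ll w(k)$ for $k\ge1$, then for every $\theta$ and every $f\in H_w$ we have $R_n^\theta f\to\int f$ almost everywhere along $E$.
\item[(ii)] Every trigonometric polynomial $P$ of degree at most $K$ satisfies
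\[
\Big\|\sup_{n\in E}|R_nP|\Big\|_2^2\le\Big(1+\max_{1\le k\le K}d_E(k)\Big)\|P\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Translation preserves the $L^2$-norm, so \eqref{fourier} and Parseval's identity give
\[
\int_0^1\sum_{n\in E}|R_n^\theta f(x)-\widehat f(0)|^2\,dx=\sum_{k\ne0}d_E(k)|\widehat f(k)|^2 .
\]
In case (i) the right side is finite. Hence the series on the left converges almost everywhere, and its terms tend to $0$.

For (ii), put $P_0=P-\widehat P(0)$ and $D=\max_{1\le k\le K}d_E(k)$. The same identity shows that the norm of $\sup_{n\in E}|R_nP|$ is at most $|\widehat P(0)|+\sqrt D\,\|P_0\|_2$. By the Cauchy--Schwarz inequality this is at most $\sqrt{1+D}\,\|P\|_2$.
\end{proof}

\subsection{Products of the first primes}\label{sec32}

\begin{lemma}\label{leprimes}
For $b\in\{1,2\}$ we have
\[
r-\ell(b^rQ_r)\sim(1-\log b)\frac r{\log r}\qquad(r\to\infty).
\]
Moreover $r(K)\sim\ell(K)$ and $p_{r(K)}\sim\log K$ as $K\to\infty$.
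\end{lemma}

\begin{proof}
Put $y=p_r$. The prime number theorem with its classical error term gives
\[
\log Q_r=y+O\Big(\frac y{\log^2y}\Big),\qquad r=\frac y{\log y}+\frac y{\log^2y}+O\Big(\frac y{\log^3y}\Big).
\]
Hence $\log(b^rQ_r)=y+y\log b/\log y+O(y/\log^2y)$. The logarithm of this quantity is $\log y+O(1/\log y)$. Dividing, we find
\[
\ell(b^rQ_r)=\frac y{\log y}+\frac{y\log b}{\log^2y}+O\Big(\frac y{\log^3y}\Big).
\]
This proves the first claim, because $y/\log^2y\sim r/\log r$. The other claims follow from these estimates and the inequalities $Q_{r(K)}\le K<Q_{r(K)+1}$.
\end{proof}

\subsection{Moduli of continuity}\label{sec33}

The derivative of $v/\log v$ is at most $1/4$ for $v>1$. So for $1<A\le3$ the function $w_A(u)/u$ is nonincreasing on $u\ge1$. It follows that $w_A(2u)\le2w_A(u)$, and that
\begin{equation}\label{minineq}
\min(1,ut)\le\frac{w_A(u)}{w_A(1/t)}\qquad(u\ge1,\ 0<t\le1).
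\end{equation}
Indeed, \eqref{minineq} follows from the monotonicity of $w_A(u)$ if $ut\ge1$, and from that of $w_A(u)/u$ if $ut\le1$.

\begin{lemma}\label{lemod}
Let $1<A<B\le3$ and $f\in L^2(\TT)$.
\begin{itemize}
\item[(i)] If $f\in H_{w_A}$, then $\omega(f,t)^2\ll1/w_A(1/t)$.
\item[(ii)] If $\omega(f,t)^2\ll1/w_B(1/t)$, then $f\in H_{w_A}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the identity $\|f(\cdot+s)-f\|_2^2=\sum_k|e(ks)-1|^2|\widehat f(k)|^2$.

(i) For $|s|\le t$ we have $|e(ks)-1|^2\le4\pi\min(1,|k|t)$. Now apply \eqref{minineq}.

(ii) For $|k|\ge K$ the mean value of $|e(ks)-1|^2$ over $0\le s\le1/K$ is at least $2-1/\pi>1$. Hence $\sum_{|k|\ge K}|\widehat f(k)|^2\le\omega(f,1/K)^2$, and so
\[
\sum_{2^\nu\le|k|<2^{\nu+1}}w_A(|k|)|\widehat f(k)|^2\le2w_A(2^\nu)\,\omega(f,2^{-\nu})^2\ll(A/B)^{\ell(2^\nu)} .
\]
The right side is summable over $\nu\ge0$, since $\ell(2^\nu)\gg\nu/\log\nu$ for large $\nu$.
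\end{proof}

\section{Riemann Sums on Finite Groups}\label{sec4}

Our examples are first built on a finite group $C_Q$. Here we describe the Riemann sums on such a group, and then show how to pass back to the circle.

\subsection{Chinese remainder coordinates}\label{sec41}

If $n\mid Q$, then $R_n$ is the average over translates by the subgroup $C_n\subset C_Q$, so it acts on functions on $C_Q$. Suppose that $Q=q_1\cdots q_r$ with pairwise coprime factors. Each $a\in C_Q$ can be written uniquely as
\[
a=\frac{a_1}{q_1}+\dots+\frac{a_r}{q_r},\qquad a_i\in\ZZ/q_i\ZZ .
\]
Under $\mu$ the coordinates $a_i$ are independent and uniformly distributed. For $S\subset\{1,\dots,r\}$ put $n_S=\prod_{i\in S}q_i$. The subgroup $C_{n_S}$ consists of the points with $a_i=0$ for all $i\notin S$. Therefore $R_{n_S}h(a)$ is the expected value of $h$ when the coordinates of $a$ in $S$ are {\em resampled}, that is, replaced by independent uniform values, while the other coordinates are kept.

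\begin{lemma}\label{lecover}
If $H\subset C_Q$ has measure $\mu(H)=\delta>0$, then $C_Q$ is a union of at most $(1+\log Q)/\delta$ translates of $H$.
\end{lemma}

\begin{proof}
Take $J=\lfloor\delta^{-1}\log Q\rfloor+1$ independent uniformly random translates. The expected number of points left uncovered is $Q(1-\delta)^J\le Qe^{-\delta J}<1$.
\end{proof}

\subsection{Transfer to the circle}\label{sec42}

\begin{lemma}\label{letransfer}
For every $h:C_Q\to[0,\infty)$ there is a trigonometric polynomial $P\ge0$ of degree less than $Q$ such that $\|P\|_2^2\le9\|h\|_2^2$ and
\begin{equation}\label{major}
P(x)\ge h(a)\qquad\text{whenever }a\in C_Q,\ \dist(x,a)\le\frac1{2Q}.
\end{equation}
If $E$ is a set of divisors of $Q$ and $\max_{n\in E}R_nh\ge1$ on $C_Q$, then $\max_{n\in E}R_nP\ge1$ on $\TT$.
\end{lemma}

\begin{proof}
We use the normalized Fej\'er kernel
\[
\phi(x)=\Big(\frac{\sin\pi Qx}{Q\sin\pi x}\Big)^2=\frac1Q\sum_{|k|<Q}\Big(1-\frac{|k|}Q\Big)e(kx).
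\]
The second expression shows that $\int\phi=1/Q$ and that $\sum_{a\in C_Q}\phi(x-a)=1$. The first shows that $\phi\ge0$, and that $\phi(x)\ge4/\pi^2>1/3$ for $|x|\le1/(2Q)$. Put
\[
P(x)=3\sum_{a\in C_Q}h(a)\phi(x-a).
\]
Then \eqref{major} holds. By convexity $P(x)^2\le9\sum_ah(a)^2\phi(x-a)$, and integration gives the norm bound.

Given $x$, choose $a\in C_Q$ with $\dist(x,a)\le1/(2Q)$. For $n\mid Q$ apply \eqref{major} to the pairs $(x+b,a+b)$ with $b\in C_n$. Averaging over $b$ gives $R_nP(x)\ge R_nh(a)$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{lesum}
Fix a weight $w$, an infinite set $E\subset\NN$ and $\theta\in[0,1]$. Suppose that for each $\ep>0$ there is a trigonometric polynomial $P\ge0$ with $\|P\|_w\le\ep$ and $\sup_{n\in E}R_n^\theta P\ge1$ on $\TT$. Then there is a nonnegative $f\in H_w$ such that
\[
\limsup_{n\to\infty,\ n\in E}R_n^\theta f=+\infty\qquad\text{almost everywhere.}
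\]
\end{lemma}

\begin{proof}
Choose such polynomials $P_i$ with $\|P_i\|_w\le4^{-i}$, and put $f=\sum_{i\ge1}2^iP_i$. The series converges in $H_w$ and has nonnegative terms, so it converges almost everywhere to the same function. Thus for almost every $x$ all the numbers $R_n^\theta f(x)$ are finite. Their supremum over $n\in E$ is at least $2^i$ for every $i$, because $f\ge2^iP_i$. So their upper limit is infinite.
\end{proof}

\section{Divergence Along the Full Sequence}\label{sec5}

\subsection{A product construction: Proof of Theorem \ref{thmain}}\label{sec51}

The construction is a tensor power of a small example. The vector $(4,1,1)$ has mean $2$ and mean square $6$. Replacing each entry by the larger of itself and the mean gives $(4,2,2)$, which has mean square $8$.

\begin{lemma}\label{letensor}
Let $r\ge1$ and $Q=Q_r$. There is a function $h:C_Q\to[0,\infty)$ such that
\[
\max_{n\mid Q}R_nh\ge1\ \text{ on }C_Q,\qquad \|h\|_2^2\le(1+\log Q)(r+1)^3\Big(\frac34\Big)^r .
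\]
\end{lemma}

\begin{proof}
Use the coordinates of Section \ref{sec41} with $q_i=p_i$. Choose $B_i\subset\ZZ/p_i\ZZ$ with $\lceil p_i/3\rceil$ elements. Its density $\alpha_i$ satisfies
\[
\frac13\le\alpha_i\le\frac13+\frac2{3p_i}.
\]
Let $g_i$ equal $4$ on $B_i$ and $1$ elsewhere, and put $g(a)=\prod_{i=1}^rg_i(a_i)$. Since $p_i\ge i+1$,
\begin{equation}\label{gnorm}
\|g\|_2^2=\prod_{i=1}^r(1+15\alpha_i)\le6^r\prod_{i=1}^r\Big(1+\frac2{i+1}\Big)=6^r\,\frac{(r+2)(r+3)}6\le6^r(r+1)^2 .
\end{equation}

For $a\in C_Q$ let $S=S(a)$ be the set of $i$ with $a_i\notin B_i$. The mean of $g_i$ is $1+3\alpha_i\ge2$, so
\[
R_{n_S}g(a)=4^{r-|S|}\prod_{i\in S}(1+3\alpha_i)\ge4^{r-|S|}2^{|S|}=:\widetilde g(a).
\]
The function $\widetilde g$ is again a product, whose $i$-th factor equals $4$ on $B_i$ and $2$ elsewhere. Hence
\[
\|\widetilde g\|_2^2=\prod_{i=1}^r(4+12\alpha_i)\ge8^r .
\]
Now $\widetilde g$ takes at most $r+1$ values. So one of its level sets $H=\{\widetilde g=\lambda\}$ satisfies
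\begin{equation}\label{level}
\lambda^2\mu(H)\ge\frac{8^r}{r+1}.
\end{equation}
On $H$ we have $\max_{n\mid Q}R_ng\ge\lambda$.

By Lemma \ref{lecover} there are points $b_1,\dots,b_J$, with $J\le(1+\log Q)/\mu(H)$, such that the sets $H+b_t$ cover $C_Q$. Put
\[
h(a)=\frac1\lambda\max_{1\le t\le J}g(a-b_t).
\]
The operators $R_n$ preserve inequalities and commute with translations. Hence $\max_{n\mid Q}R_nh\ge1$ on each $H+b_t$, and so on all of $C_Q$. Finally, \eqref{gnorm} and \eqref{level} give
\[
\|h\|_2^2\le\frac{J\|g\|_2^2}{\lambda^2}\le\frac{(1+\log Q)\|g\|_2^2}{\lambda^2\mu(H)}\le(1+\log Q)(r+1)^3\Big(\frac68\Big)^r. \qedhere
\]
\end{proof}

\begin{prop}\label{prpoly}
For each $K\ge2$ there is a trigonometric polynomial $P_K\ge0$ of degree at most $K$ such that $\sup_nR_nP_K\ge1$ on $\TT$, and these polynomials satisfy
\[
(4/3)^{\ell(K)}\,\|P_K\|_2^2\longrightarrow0\qquad(K\to\infty).
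\]
\end{prop}

\begin{proof}
Let $r=r(K)$, and apply Lemma \ref{letransfer} to the function of Lemma \ref{letensor}. Since $\log Q_r\ll r^2$, we obtain $P_K$ with $\|P_K\|_2^2\ll r^5(3/4)^r$. By Lemma \ref{leprimes}, for large $K$,
\[
\ell(K)\le\ell(Q_{r+1})\le r-\frac r{2\log r}.
\]
Thus $(4/3)^{\ell(K)}\|P_K\|_2^2\ll r^5(3/4)^{r/(2\log r)}$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
Part (1) follows from Lemma \ref{lediv}(i) and \eqref{wigert}.

For (2), note that $\|P_K\|_w^2\le w(K)\|P_K\|_2^2$, since $w$ is nondecreasing. By the hypothesis and Proposition \ref{prpoly}, this tends to $0$ along some sequence of values of $K$. Now apply Lemma \ref{lesum} with $E=\NN$ and $\theta=0$.

If $\liminf\log w(K)/\ell(K)>0$, then some power of $w$ eventually exceeds $w_3$, and so is a Weyl multiplier by (1). If this lower limit is $0$, then every positive power of $w$ satisfies the hypothesis of (2).
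\end{proof}

\begin{proof}[Proof of Corollary \ref{comod}]
For small $t$ we have $t^{c/\log\log(1/t)}=1/w_B(1/t)$ with $B=e^c$. If $c>\log2$, we may decrease $c$ so that $2<B\le3$. Then Lemma \ref{lemod}(ii) places $f$ in $H_{w_A}$ for $2<A<B$, and Theorem \ref{thmain}(1) applies. For $c=\log\frac43$, take the function of Theorem \ref{thmain}(2) with $w=w_{4/3}$, and use Lemma \ref{lemod}(i).
\end{proof}

\begin{rem}\label{remsharp}
The factor $3/4$ in Lemma \ref{letensor} is best possible. For real $u,v$ we have
\[
\max(u^2,v^2)\le\tfrac43(u^2-uv+v^2).
\]
Take $u=f\ge0$ and $v=R_pf$, and integrate. Since $R_p$ is an orthogonal projection, the terms $uv$ and $v^2$ have the same integral. So $M_pf=\max(f,R_pf)$ satisfies $\|M_pf\|_2^2\le\frac43\|f\|_2^2$. As $\max_{n\mid Q_r}R_nf\le M_{p_1}\cdots M_{p_r}f$, it follows that
\[
\Big\|\max_{n\mid Q_r}R_nf\Big\|_2^2\le\Big(\frac43\Big)^r\|f\|_2^2 .
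\]
The same proof applies to any product of $r$ distinct primes.
\end{rem}

\subsection{Open sets: Proof of Theorem \ref{thset}}\label{sec52}

To obtain a set, we attach a sign to each coordinate. A large excess of one sign is exponentially rare. It becomes very likely, however, if we keep the coordinates with the majority sign and resample the others.

\begin{lemma}\label{leset}
Let $1<B<e^{1/8}$, and put $N_r=p_2p_3\cdots p_{r+2}$. There are sets $X_r\subset C_{N_r}$ and numbers $\delta_r\to0$ with the following properties.
\begin{itemize}
\item[(i)] $\mu(X_r)\,w_B(N_r)\to0$ as $r\to\infty$.
\item[(ii)] For every $a\in C_{N_r}$ there is a divisor $n\ge p_{r+2}$ of $N_r$ with $R_n\one_{X_r}(a)\ge1-\delta_r$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $0<\eta<\frac12$ so small that $\frac12(\frac12-\eta)^2>\log B$. Use the coordinates of Section \ref{sec41} with $q_i=p_{i+1}$ for $1\le i\le r+1$. For $i\le r$ let $\chi_i(a)$ be the Legendre symbol of $a_i$ modulo $q_i$. These are independent random variables of mean $0$ with values in $\{-1,0,1\}$, and $\chi_i$ vanishes with probability $1/q_i$. Put
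\[
F=\sum_{i=1}^r\chi_i,\qquad Z=\#\{i\le r:\chi_i=0\},\qquad X_r=\Big\{|F|\ge\Big(\frac12-\eta\Big)r\Big\}\cup\{Z\ge\eta r\}.
\]
Membership in $X_r$ does not depend on the last coordinate $a_{r+1}$, which serves only to make $n$ large.

(i) Hoeffding's inequality \cite{Ho63} says that a sum of $r$ independent variables of mean $0$ with values in $[-1,1]$ has absolute value at least $u$ with probability at most $2e^{-u^2/2r}$. Also, a product of $s$ distinct primes is at least $s!$. With $s=\lceil\eta r\rceil$, a union bound therefore gives
\[
\mu(X_r)\le2\exp\Big(-\frac12\Big(\frac12-\eta\Big)^2r\Big)+\frac{2^r}{s!}.
\]
The last term decays faster than any exponential in $r$. Since $N_r=Q_{r+2}/2$, Lemma \ref{leprimes} gives $w_B(N_r)=B^{(1+o(1))r}$. Now (i) follows from the choice of $\eta$.

(ii) If $Z(a)\ge\eta r$, take $n=q_{r+1}$; then $R_n\one_{X_r}(a)=1$. Otherwise there is a sign $\sigma=\pm1$ such that the set $I=\{i\le r:\chi_i(a)=\sigma\}$ has at least $(1-\eta)r/2$ elements. Resample the coordinates in $S=\{1,\dots,r+1\}\setminus I$. The new value of $\sigma F$ is $|I|+Y$, where $Y$ has mean $0$ and variance at most $r$. The new point lies in $X_r$ as soon as $Y\ge-\eta r/2$. By Chebyshev's inequality,
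\[
R_{n_S}\one_{X_r}(a)\ge1-\frac4{\eta^2r}.
\]
As $r+1\in S$, we have $n_S\ge p_{r+2}$. So (ii) holds with $\delta_r=4/(\eta^2r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thset}]
Choose $B$ with $A<B<e^{1/8}$, and take the sets $X_r$ of Lemma \ref{leset}. Let $G_r$ be the union of the open arcs of radius $1/N_r$ centered at the points of $X_r$. There are $N_r\mu(X_r)$ such arcs. An arc and its translate by $s$ have symmetric difference of measure at most $2\min(|s|,2/N_r)$. Hence $|G_r|\le2\mu(X_r)$, and for $|s|\le t\le1$ we obtain from \eqref{minineq} that
\begin{equation}\label{symdiff}
|G_r\,\triangle\,(G_r+s)|\le4\mu(X_r)\min(1,N_rt)\le\frac{4\mu(X_r)w_B(N_r)}{w_B(1/t)}.
\end{equation}
By Lemma \ref{leset}(i) there is an infinite set $\mathcal R\subset\NN$ with $4\sum_{r\in\mathcal R}\mu(X_r)w_B(N_r)<\ep$. Put $G=\bigcup_{r\in\mathcal R}G_r$. This is an open set with $|G|<\ep$. The symmetric difference of two unions is contained in the union of the symmetric differences, so \eqref{symdiff} yields
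\[
\omega(\one_G,t)^2\le\frac{\ep}{w_B(1/t)}.
\]
Lemma \ref{lemod}(ii) now gives $\one_G\in H_{w_A}$.

Let $x\in\TT$ and $r\in\mathcal R$. Choose $a\in C_{N_r}$ with $\dist(x,a)<1/N_r$, and let $n$ be given by Lemma \ref{leset}(ii). If $b\in C_n$ and $a+b\in X_r$, then $x+b\in G_r$. Therefore
\[
R_n\one_G(x)\ge R_n\one_{X_r}(a)\ge1-\delta_r,\qquad n\ge p_{r+2}.
\]
Letting $r\to\infty$ in $\mathcal R$, we get $\limsup_nR_n\one_G(x)=1$.
\end{proof}

\section{Exact Thresholds}\label{sec6}

We turn to three settings in which our lower bounds match Lemma \ref{lediv}.

\subsection{Coprime sequences: Proof of Theorem \ref{thcoprime}}\label{sec61}

Now only $j$ coordinates may be resampled. We split the coordinates into $j$ blocks and use a Hamming code in each block, so that changing one well-chosen coordinate produces any prescribed syndrome.

\begin{lemma}\label{lehamming}
Let $q_1,\dots,q_r\ge2$ be pairwise coprime with product $Q$, and let $1\le j\le r$. There is a function $h:C_Q\to[0,\infty)$ such that
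\[
\max_{|S|=j}R_{n_S}h\ge1\ \text{ on }C_Q,\qquad\|h\|_2^2\le\Big(\frac{18j}r\Big)^j .
\]
\end{lemma}

\begin{proof}
Let $m=2^s$ be the largest power of $2$ with $m\le r/j$, so that $m>r/(2j)$. Choose disjoint sets $I_1,\dots,I_j\subset\{1,\dots,r\}$, each of size $m$. For each $t$ choose a bijection $i\mapsto v_i$ from $I_t$ onto the vector space $\FF_2^s$. Let $\beta_i(a)\in\FF_2$ be the parity of the least nonnegative residue of $a_i$ modulo $q_i$. It takes each of its two values with probability at least $1/3$. Define
\[
\sigma_t(a)=\sum_{i\in I_t}\beta_i(a)\,v_i\in\FF_2^s\qquad(1\le t\le j).
\]
Let $u_t$ be a least likely value of $\sigma_t$, and let $X$ be the set on which $\sigma_t=u_t$ for all $t$. The $\sigma_t$ are independent, so $\mu(X)\le m^{-j}$.

Given $a\in C_Q$, let $i_t\in I_t$ be the index with $v_{i_t}=\sigma_t(a)+u_t$, and put $S=\{i_1,\dots,i_j\}$. When the coordinates in $S$ are resampled, all $j$ bits $\beta_{i_t}$ change with probability at least $3^{-j}$. In that event the new point lies in $X$. Thus $h=3^j\one_X$ satisfies $R_{n_S}h(a)\ge1$. Its norm satisfies $\|h\|_2^2\le(9/m)^j\le(18j/r)^j$.
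\end{proof}

\begin{proof}[Proof of Theorem \ref{thcoprime}]
Since the $q_i$ are increasing and pairwise coprime, a positive integer $k$ is divisible by at most $\rho(k)$ of them. So $d_E(k)\le\rho(k)^j$, and the condition is sufficient by Lemma \ref{lediv}(i).

Conversely, suppose that $\liminf w(K)/\rho(K)^j=0$. For large $K$ apply Lemmas \ref{lehamming} and \ref{letransfer} with $r=\rho(K)$. They give a trigonometric polynomial $P\ge0$ of degree less than $K$ such that $\sup_{n\in E}R_nP\ge1$ on $\TT$ and
\[
\|P\|_w^2\le9(18j)^j\,\frac{w(K)}{\rho(K)^j}.
\]
The right side takes arbitrarily small values. By Lemma \ref{lesum}, $w$ is not a Weyl multiplier along $E$. For the primes we have $\rho(K)=r(K)\sim\ell(K)$, which gives the last assertion.
\end{proof}

\subsection{Trigonometric polynomials: Proof of Theorem \ref{thpoly}}\label{sec62}

Let $\Psi(N,y)$ count the positive integers up to $N$ with no prime factor above $y$. We use de Bruijn's estimate (see \cite[Chap.~III.5]{Te15}): uniformly for $N\ge y$, as $y\to\infty$,
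\begin{equation}\label{debruijn}
\log\Psi(N,y)\sim\frac{\log N}{\log y}\log\Big(1+\frac y{\log N}\Big)+\frac y{\log y}\log\Big(1+\frac{\log N}y\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thpoly}]
(1) The upper bound follows from Lemma \ref{lediv}(ii) and \eqref{wigert}. The lower bound follows from Proposition \ref{prpoly}, since $\Lambda(K,\infty)\ge\|P_K\|_2^{-2}$.

(2) Put
\[
r=r(K),\qquad y=p_r,\qquad u=\frac{\log N}{\log y},\qquad T=\frac{\log K}{\log N}.
\]
By Lemma \ref{leprimes} we have $y\sim\log K$. So $u\to\infty$, $T\to\infty$ and $r/u\sim y/\log N\sim T$. The assertion to be proved is that $\log\Lambda(K,N)\sim u\log T$.

An integer $1\le k\le K$ has at most $r$ distinct prime factors. Replace them, in increasing order, by $p_1,p_2,\dots$. This maps the divisors $n\le N$ of $k$ injectively to integers counted by $\Psi(N,y)$. Hence $\Lambda(K,N)\le1+\Psi(N,y)$ by Lemma \ref{lediv}(ii). On the right of \eqref{debruijn} the first term is asymptotic to $u\log T$, and the second is at most $u$. This proves the upper bound.

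For the lower bound take $j=\lfloor u\rfloor$, which satisfies $1\le j\le r$ for large $K$. A product of $j$ of the first $r$ primes is at most $y^j\le N$. So Lemmas \ref{lehamming} and \ref{letransfer}, applied with $q_i=p_i$, give
\[
\log\Lambda(K,N)\ge j\log\frac r{18j}-\log9=(1+o(1))\,u\log T . \qedhere
\]
\end{proof}

\subsection{Shifted nodes: Proof of Theorem \ref{thshift}}\label{sec63}

If a function has period $1/Q$ and $n\mid Q$, then $R_n^\theta$ acts on it by translation. For a typical $\theta$, the $2^r$ divisors of $Q_r$ produce nearly $2^r$ essentially different translations.

\begin{proof}[Proof of Theorem \ref{thshift}]
Lemma \ref{lediv}(i) and \eqref{wigert} show that (ii) implies (i) for every $\theta$. Since $H_{w_2}\subset H_{w_A}$ for $A\le2$, it remains to show that (i) fails for $A=2$ and almost every $\theta$.

Put $Q=Q_r$ and $M=2^r$, so that $Q$ has $M$ divisors. Let $V_r(\theta)$ count the ordered pairs $(m,m')$ of distinct divisors of $Q$ with $\dist(\theta m,\theta m')<1/M$. Each pair is counted on a set of $\theta$ of measure $2/M$, so $\int_0^1V_r\le2M$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\theta$ satisfies $V_r(\theta)\le r^2M$ for all large $r$. Fix such a $\theta$, and let $r$ be large.

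For $m\mid Q$ put $t_m=\lfloor M\theta m\rfloor/M\in C_M$. If $t_m=t_{m'}$, then $\dist(\theta m,\theta m')<1/M$. So at most $(1+r^2)M$ ordered pairs $(m,m')$, including those with $m=m'$, have $t_m=t_{m'}$. By the Cauchy--Schwarz inequality, the set $H=\{-t_m:m\mid Q\}$ has at least $M/(1+r^2)$ elements. Lemma \ref{lecover} provides a set $Y\subset C_M$ with
\[
Y+H=C_M,\qquad \#Y\le(1+\log M)(1+r^2)\ll r^3 .
\]
Let $h$ be the indicator function of $Y+\{0,\frac1M,\frac2M\}$ on $C_M$. Let $F$ be the polynomial associated to $h$ by Lemma \ref{letransfer}. It has degree less than $M$, and $\|F\|_2^2\ll r^32^{-r}$.

Let $z\in\RR$. In $C_M$ we can write $\lfloor Mz\rfloor/M=b-t_m$ with $b\in Y$ and $m\mid Q$. Then $z+\theta m$ lies in $b+[0,2/M)$ modulo $1$. It is therefore within $1/(2M)$ of a point where $h=1$, and \eqref{major} gives
\begin{equation}\label{translates}
\max_{m\mid Q}F(z+\theta m)\ge1\qquad\text{for all }z .
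\end{equation}

Now put $P(x)=F(Qx)$. If $n\mid Q$, then $P$ has period $1/n$, so
\[
R_n^\theta P(x)=P\Big(x+\frac\theta n\Big)=F\Big(Qx+\theta\,\frac Qn\Big).
\]
By \eqref{translates} we have $\max_{n\mid Q}R_n^\theta P\ge1$ on $\TT$. The polynomial $P$ is nonnegative, has degree less than $2^rQ_r$, and has the same $L^2$-norm as $F$. Hence
\[
\|P\|_{w_2}^2\ll r^3\,2^{\ell(2^rQ_r)-r}.
\]
This tends to $0$ by Lemma \ref{leprimes} with $b=2$, because $\log2<1$. Lemma \ref{lesum} now produces a function in $H_{w_2}$ for which (i) fails.
\end{proof}

\section{Concluding Remarks}\label{sec7}

We have shown that almost everywhere convergence of Riemann sums sets in on the scale of the maximal order of the divisor function, both for square-integrable functions and for indicator functions. The following questions about constants remain.

\begin{itemize}
\item[(1)] Let $A_0$ be the infimum of those $A$ for which $w_A$ is a Weyl multiplier. Theorem \ref{thmain} gives $4/3\le A_0\le2$, and we do not know the value of $A_0$. By Theorem \ref{thshift}, a proof that $A_0<2$ would have to distinguish $R_n$ from $R_n^\theta$. By Remark \ref{remsharp}, one cannot prove $A_0>4/3$ by using, for polynomials of degree $K$, only the divisors of a single squarefree integer of size at most $K^{1+o(1)}$.

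\item[(2)] For bounded functions the corresponding constant lies between $e^{1/8}$ and $A_0$. We made no attempt to optimize the lower bound. It would be interesting to know whether the two critical constants differ.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BW14} I. Berkes and M. Weber, {\em On series $\sum c_kf(kx)$ and Khinchin's conjecture}, Israel J. Math. {\bf 201} (2014), 593--609.

\bibitem{BuW98} Y. Bugeaud and M. Weber, {\em Examples and counterexamples for Riemann sums}, Indag. Math. (N.S.) {\bf 9} (1998), 1--14.

\bibitem{DP79} L. E. Dubins and J. Pitman, {\em A pointwise ergodic theorem for the group of rational rotations}, Trans. Amer. Math. Soc. {\bf 251} (1979), 299--308.

\bibitem{Ha50} R. W. Hamming, {\em Error detecting and error correcting codes}, Bell System Tech. J. {\bf 29} (1950), 147--160.

\bibitem{Ho63} W. Hoeffding, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

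\bibitem{IK37} S. Izumi and T. Kawata, {\em Notes on Fourier series (I): Riemann sum}, Proc. Imp. Acad. Tokyo {\bf 13} (1937), no.~10.

\bibitem{Je34} B. Jessen, {\em On the approximation of Lebesgue integrals by Riemann sums}, Ann. of Math. (2) {\bf 35} (1934), 248--251.

\bibitem{Ka09} G. A. Karagulyan, {\em On Riemann sums and maximal functions in $\RR^n$}, Sb. Math. {\bf 200} (2009), 521--548.

\bibitem{MS40} J. Marcinkiewicz and R. Salem, {\em Sur les sommes riemanniennes}, Compositio Math. {\bf 7} (1940), 376--389.

\bibitem{MZ37} J. Marcinkiewicz and A. Zygmund, {\em Mean values of trigonometrical polynomials}, Fund. Math. {\bf 28} (1937), 131--166.

\bibitem{RW06} J.-J. Ruch and M. Weber, {\em On Riemann sums}, Note Mat. {\bf 26} (2006), no.~2, 1--50.

\bibitem{Ru64} W. Rudin, {\em An arithmetic property of Riemann sums}, Proc. Amer. Math. Soc. {\bf 15} (1964), 321--324.

\bibitem{St61} E. M. Stein, {\em On limits of sequences of operators}, Ann. of Math. (2) {\bf 74} (1961), 140--170.

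\bibitem{Te15} G. Tenenbaum, {\em Introduction to Analytic and Probabilistic Number Theory}, third edition, Graduate Studies in Mathematics 163, Amer. Math. Soc., Providence, RI, 2015.

\bibitem{Ur37} H. D. Ursell, {\em On the behaviour of a certain sequence of functions derived from a given one}, J. London Math. Soc. {\bf 12} (1937), 229--232.

\end{thebibliography}

\end{document}
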